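# Quantum dot single-photon sources at the classical extraction limit in the presence of phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photonic quantum information technology needs sources for which the product of efficiency $\eta$ and indistinguishability $V$ is close to one. In quantum dot sources, phonons cause a trade-off between the two, and optimized designs are predicted to reach 0.95 (micropillar) and 0.973 (hourglass). In this article, we determine the exact supremum of $\eta V$ for a quantum dot operated as a driven $\Lambda$ system. It equals the extraction efficiency of a classical dipole in the same structure, for any phonon coupling strength and temperature, and in weak as well as strong cavity coupling. The proof uses no master equation for the phonons and extends to all ergodic thermal environments. It also yields explicit bounds. For a strongly coupled cavity at 4 K emitting 2.6 ns photons, $\eta V$ exceeds 0.997 times the out-coupling transmission, with the excitation included. We prove that no initially excited two-level emitter with the same coupling strength and background loss reaches this value. We close with the limitations of the model.

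## 1. Introduction

Linear optical quantum computing [1] consumes many photons, and each of them must both arrive and interfere. Single-photon sources are therefore ranked by the product $\eta V$. Semiconductor quantum dots (QDs) are leading candidates, and their development is reviewed by Heindel et al. [2]. That review lists as an open problem how $\eta V$ can be brought arbitrarily close to one, even with lossless materials and perfect fabrication.

The obstacle is the crystal lattice. Iles-Smith et al. showed that a cavity removes the phonon sideband of a two-level QD only until strong coupling sets in and opens new phonon channels [3]. Under this constraint, the optimized micropillar reaches $\eta V\approx0.95$ [4]. The hourglass design reaches 0.973 by suppressing background emission [5], and its phonon environment has since been studied beyond the bulk model [6]. Other work uses a light-matter coupling above the phonon cutoff [7] or the cavity-enhanced biexciton transition [8].

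A different route is Raman emission from a $\Lambda$ system. For an isolated atom in a cavity, its efficiency limits are well understood [9–11]. Kiraz et al. analyzed it for QDs [12], and Gustin and Hughes studied phonons in a related adiabatic scheme [13]. The idea of suppressing excited-state noise by a large detuning and slow emission is due to Santori et al. [14], who treated classical noise to second order and by Monte Carlo simulation. Close et al. found a similar benefit for phonons by solving a Born–Markov master equation numerically [15]. These two studies are the closest to ours. Neither determines the optimum of $\eta V$ or bounds the error of its approximations. This matters because Markovian treatments miss the phonon sideband [3], which has been observed in Raman photons as well [16].

Here we solve the optimization problem exactly. For any structure with a regular density of states and any ergodic thermal environment, we prove
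$$\sup \eta V=\sup_\omega\eta_{\rm cl}(\omega),$$
where $\eta_{\rm cl}$ is the classical extraction efficiency. The Franck–Condon factor does not appear, and no external filter is needed. The main tool is a non-perturbative inequality that bounds the decoherence of the device through the response of the bare QD.

Section 2 introduces the model and its key parameters. Section 3 derives the upper limits and shows how the classical limit is approached. Section 4 evaluates a specific source, and Sections 5 and 6 give an outlook and a conclusion.

## 2. Source model and key parameters

This section defines the source and its figures of merit. We set $\hbar=1$ and use the rotating-wave approximation.

### 2.1 Emitter, photonic structure and environment

The QD has an initial state $|s\rangle$, an excited state $|e\rangle$ and a final state $|f\rangle$. A laser with amplitude $\Omega(t)$ drives only $s\leftrightarrow e$, and the photon is emitted on $e\to f$. Photon frequencies $\omega$ are measured from a working frequency. The $e\to f$ transition lies a distance $\Delta$ above it, and $\delta$ is the two-photon detuning.

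A dipole at frequency $\omega$ decays at the rate $\Gamma_{\rm B}+\Gamma_{\rm M}(\omega)$. The background rate $\Gamma_{\rm B}>0$ is constant, and background emission ends the attempt. The structured part $\Gamma_{\rm M}\ge0$ is integrable and Lipschitz continuous, hence bounded. It reaches a single collection mode with a continuous transmission $0\le\gamma(\omega)\le1$. We define
$$\eta_{\rm cl}(\omega)=\frac{\gamma(\omega)\Gamma_{\rm M}(\omega)}{\Gamma_{\rm B}+\Gamma_{\rm M}(\omega)},\qquad g^2=\int\Gamma_{\rm M}\frac{d\omega}{2\pi},\qquad \Gamma_{\rm T}=\Gamma_{\rm B}+\Gamma_{\rm M}(0).\tag{1}$$
A single cavity mode has $\Gamma_{\rm M}=g^2\kappa/(\omega^2+\kappa^2/4)$ and constant $\gamma$. The maximum of $\eta_{\rm cl}$ is then $\beta\gamma$, with $\beta=4g^2/(4g^2+\kappa\Gamma_{\rm B})$.

The environment has the Hamiltonian $H_0$ when the QD is in $s$ or $f$, and $H_e$ when it is in $e$. It starts in a state that is stationary under $H_0$. We purify this state to a vector $|0\rangle$ using a mirror copy with Hamiltonian $\tilde H_0$, and put $L=H_0-\tilde H_0$ and $L_e=H_e-\tilde H_0$. The general theory needs only that $L$ and $L_e$ are self-adjoint and that $L|0\rangle=0$.

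The amplitudes $s$, $e$ and $c_\omega$ are vectors in the Hilbert space of the environment. With $v=\sqrt{\Gamma_{\rm M}/2\pi}$, they obey
$$\begin{aligned}\dot s&=-i(L+\delta)s-i\Omega^*e,\\ \dot e&=-Ze-i\Omega s-i\int v\,c_\omega\,d\omega,\qquad Z=\tfrac12\Gamma_{\rm B}+i(\Delta+L_e),\\ \dot c_\omega&=-i(L+\omega)c_\omega-ive.\end{aligned}\tag{2}$$
Initially $s=|0\rangle$ and $e=c_\omega=0$, so the excitation is part of the dynamics.

### 2.2 Key parameters

Let $E(\omega)=\int_0^\infty e^{i(L+\omega)t}e(t)\,dt$. Conservation of probability and Plancherel's theorem give
$$\int[\Gamma_{\rm B}+\Gamma_{\rm M}(\omega)]\,\|E(\omega)\|^2\frac{d\omega}{2\pi}\le1.\tag{3}$$
The state $\rho$ of the collected photon is obtained from the amplitude $\sqrt\gamma\,vE$ by tracing out the environment. We use the following quantities:

- **Efficiency:** $\eta={\rm Tr}\rho=\int\gamma\Gamma_{\rm M}\|E\|^2d\omega/2\pi$.
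- **Indistinguishability:** $V={\rm Tr}\rho^2/\eta^2$, the two-photon interference visibility for two independent copies of the source.
- **Elastic probability:** $p=\int\gamma\Gamma_{\rm M}|\langle0|E\rangle|^2d\omega/2\pi$. Projection on $|0\rangle$ contributes a rank-one term of weight $p$ to $\rho$, and the remainder is positive. Therefore
$$\eta\ge p,\qquad \eta V\ge p^2/\eta.\tag{4}$$
- **Absorption line:** the spectral measure $\mu$ of $L_e$ in $|0\rangle$, which is the line shape without radiative broadening. If it has a mean, we absorb the mean in $\Delta$.

### 2.3 Requirements on the environment

Our main result uses two conditions.

**(W)** The red wing of the line falls faster than a Lorentzian: $\liminf_{d\to\infty}d\,\mu((-\infty,-d])=0$.

**(E)** The environment is ergodic: the kernel of $L$ is spanned by $|0\rangle$.

In thermal equilibrium, $\int e^{-x/k_{\rm B}T}d\mu(x)$ is the ratio of the partition functions of $H_e$ and $H_0$. This is Jarzynski's identity for a sudden switch [17]. We call the environment *thermal* if this integral is finite. Markov's inequality then makes the red wing exponentially small, so (W) holds whether or not the coupling is linear or the lattice harmonic.

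The standard model of acoustic phonons has the spectral density $J(\nu)=\alpha\nu^3e^{-\nu^2/\omega_{\rm c}^2}$. Its purification [18,19] is the vacuum of bosons $b_\nu$ with $\nu\in\mathbb R$, where
$$L=\int\nu\,b_\nu^\dagger b_\nu\,d\nu,\qquad L_e=L+\int\xi\,(b_\nu+b_\nu^\dagger)\,d\nu,\qquad \xi^2=\frac{J(\nu)}{1-e^{-\nu/k_{\rm B}T}}.\tag{5}$$
Displacing the modes by $\xi/\nu$ diagonalizes $L_e$ and gives
$$\ln\int e^{\theta x}d\mu=\int\frac{\xi^2}{\nu^2}\left(e^{\theta\nu}-1-\theta\nu\right)d\nu.\tag{6}$$
This is finite for all $\theta$, and $L$ has continuous spectrum outside the vacuum. Both conditions thus hold for every $\alpha$, $\omega_{\rm c}$ and $T\ge0$.

## 3. Theory of the attainable performance

We first derive upper limits. We then bound the influence of the environment and construct a pulse that approaches the classical limit.

### 3.1 Upper limits

Since $V\le1$, Eqs. (1) and (3) imply for every drive
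$$\eta V\le\eta\le\eta_{\max}:=\sup_\omega\eta_{\rm cl}(\omega).\tag{7}$$

A conventional two-level source obeys a further limit. Set $\Omega=0$, $s=0$, and let $e(0)$ be any unit vector. Write $n(t)=\int\|c_\omega\|^2d\omega$, and let $\ell=\Gamma_{\rm B}\int_0^\infty\|e\|^2dt$ be the background loss. Equation (2) gives $d\sqrt n/dt\le g\|e\|\le g\sqrt{1-n}$. Hence $n\le\sin^2gt$ and $\|e\|^2\ge\cos^2gt-\ell$ for $t\le\pi/2g$. Integrating over this interval yields $\ell\ge\Gamma_{\rm B}(\pi/4g-\pi\ell/2g)$, which proves the following.

**Result 1 (two-level limit).** For any environment and photonic structure, an initially excited two-level emitter satisfies
$$\eta V\le\left(1-\frac{\pi\Gamma_{\rm B}}{4g+2\pi\Gamma_{\rm B}}\right)\sup_\omega\gamma(\omega).\tag{8}$$

### 3.2 A non-perturbative bound on decoherence

The response of the bare QD at the working frequency is described by
$$\zeta=\Delta+\tfrac i2\Gamma_{\rm B},\quad h(x)=\frac{\zeta}{\zeta+x},\quad h_0=\int h\,d\mu,\quad \chi=\frac{h(L_e)|0\rangle}{h_0}=|0\rangle+\chi_\perp.\tag{9}$$
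Here $h_0\neq0$ because ${\rm Im}\,(\zeta+x)^{-1}<0$, and $\chi_\perp$ is orthogonal to $|0\rangle$. The number
$$q=\|\chi_\perp\|^2=|h_0|^{-2}\int|h|^2d\mu-1$$
is the ratio of inelastic to elastic scattering by the bare QD. We have $Z^\dagger\chi=z^*|0\rangle$ with $z^*=-i\zeta/h_0$. Taking the inner product with $\chi$ shows that
$$z=\tfrac12\Gamma_{\rm B}(1+q)+i\Delta',\qquad\Delta'={\rm Re}(\zeta/h_0).$$

The laser and the photonic structure will add a self-energy $Y(L)$ to $Z$. Let $Y$ be any bounded function with ${\rm Re}\,Y\ge0$, and put $N=\Gamma_{\rm B}/2+{\rm Re}\,Y$. The operator $Z+Y(L)$ and its adjoint have real part at least $\Gamma_{\rm B}/2$. It is therefore invertible, and we can define
$$\frac1D=\langle0|[Z+Y(L)]^{-1}|0\rangle,\qquad \Theta=\Big\langle\chi_\perp\Big|\frac{|Y(L)|^2}{N(L)}\Big|\chi_\perp\Big\rangle,\tag{10}$$
where the first matrix element has positive real part.

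The solution of $[Z+Y(L)]\psi=D|0\rangle$ has the form $\psi=|0\rangle+\psi_\perp$ with $\psi_\perp\perp|0\rangle$. Since $L|0\rangle=0$, the inner products of this equation with $\chi$ and with $\psi$ give
$$D=z+Y(0)+\vartheta,\qquad {\rm Re}\,D=N(0)+r^2,$$
where $\vartheta=\langle\chi_\perp|Y(L)\psi_\perp\rangle$ and $r=\|N(L)^{1/2}\psi_\perp\|$. Comparing real parts gives $r^2\le\Gamma_{\rm B}q/2+|\vartheta|$. The Cauchy–Schwarz inequality gives $|\vartheta|\le r\sqrt\Theta\le(\Theta+r^2)/2$. Together these imply $|\vartheta|\le\Theta+\Gamma_{\rm B}q/2$, and we obtain the central inequality
$$\boxed{\ \left|D-\tfrac12\Gamma_{\rm B}-i\Delta'-Y(0)\right|\le\Theta+\Gamma_{\rm B}q\ }\tag{11}$$
It holds at any coupling strength, and its right-hand side does not involve the solution of the coupled problem. To estimate $\Theta$, we will split it using
$$\frac{|\sum_jY_j|^2}{\sum_jN_j}\le\sum_j\frac{|Y_j|^2}{N_j}\qquad(N_j>0).\tag{12}$$

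### 3.3 The matched Raman pulse

Let a constant real $\Omega$ be switched on at $t=0$. Write $e_0(t)=\langle0|e(t)\rangle$, and let $\hat e_0(w)$ be its Laplace transform at $w>0$. Eliminating $s$ and $c_\omega$ from Eq. (2) gives exactly
$$\hat e_0(w)=\frac{-i\Omega}{(w+i\delta)D},\tag{13}$$
where $D$ belongs to $Y=w+Y_s+Y_{\rm M}$, with
$$Y_s(\nu)=\frac{\Omega^2}{w+i(\nu+\delta)},\qquad Y_{\rm M}(\nu)=\int\frac{\Gamma_{\rm M}(\omega)}{w+i(\nu+\omega)}\frac{d\omega}{2\pi}.\tag{14}$$

We choose an emission rate $R>0$, set $w=R/2$, and define real numbers $W$ and $\Delta_*$ by
$$A=\tfrac12W+i\Delta_*=\tfrac12(\Gamma_{\rm B}+R)+i\Delta'+Y_{\rm M}(0).$$
The laser parameters are then fixed by the impedance-matching condition
$$\Omega^2=R|A|^2/W,\qquad\delta=R\Delta_*/W.\tag{15}$$
This choice gives $R/2+i\delta=RA/W$ and $Y_s(0)=A^*$. Equation (11) becomes $|D-W|\le\varepsilon W$, and Eq. (13) yields
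$$R\,|\hat e_0(R/2)|^2=\frac W{|D|^2}\ge\frac1{W(1+\varepsilon)^2},\qquad\varepsilon=\frac{\Theta+\Gamma_{\rm B}q}W.\tag{16}$$

Switching the laser off at time $t_{\rm p}$ changes $\hat e_0(w)$ by at most $2e^{-wt_{\rm p}}/w$. Our lower bounds use the dynamics only through such Laplace values and Eq. (3). Sufficiently long square pulses therefore reproduce them to any accuracy.

### 3.4 Approaching the classical limit

We first take $R\to0$ at fixed $\Delta$ and then increase $\Delta$.

**Slow emission.** The function $Y_{\rm M}$ is bounded uniformly in $w$ and $\nu$. Indeed, the region $|\omega+\nu|>\omega_2$ contributes at most $g^2/\omega_2$ for any fixed $\omega_2>0$. In the remaining region, the constant $\Gamma_{\rm M}(-\nu)$ contributes at most $\Gamma_{\rm M}(-\nu)/2$, and the difference is controlled by the Lipschitz constant. Moreover, ${\rm Re}\,Y_{\rm M}(0)$ is a Poisson average of $\Gamma_{\rm M}/2$, so $W\to\Gamma_{\rm T}$. In particular, $\Omega^2$ and $\delta$ are $O(R)$.

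By Eq. (12),
$$\frac{|Y|^2}N\le\frac{4|w+Y_{\rm M}|^2}{\Gamma_{\rm B}}+\frac{|Y_s|^2}{\Gamma_{\rm B}/4+{\rm Re}\,Y_s}.$$
The first term is bounded independently of $\Delta$. The second is at most $2\Omega^2/R$ and tends to zero for each $\nu\ne0$. Let $\Pi_0$ project on the kernel of $L$. Dominated convergence gives
$$\varepsilon_0:=\limsup_{R\to0}\varepsilon\le C_1q+\frac{2(|\Delta'|+C_2)^2}{\Gamma_{\rm T}^2}\|\Pi_0\chi_\perp\|^2,\tag{17}$$
with constants that depend only on the photonic structure. Under (E), the last term vanishes.

Next, let $I=\int_{|\omega|<\omega_1}|\langle0|E\rangle|^2d\omega/2\pi$. We split the Parseval integral
$$\hat e_0(R/2)=\int\frac{\langle0|E(\omega)\rangle}{R/2+i\omega}\frac{d\omega}{2\pi}$$
at $|\omega|=\omega_1$. The Cauchy–Schwarz inequality and Eq. (3) give $\sqrt R\,|\hat e_0|\le\sqrt I+\sqrt{R/(\pi\omega_1\Gamma_{\rm B})}$. For every $\omega_1>0$, Eq. (16) then implies
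$$\liminf_{R\to0}\Gamma_{\rm T}I\ge(1+\varepsilon_0)^{-2}.\tag{18}$$

**Large detuning.** By (W), there are $d_n\to\infty$ with $d_n\mu((-\infty,-d_n])\to0$. The average of $|h(x)|^2$ over $\Delta\in[2d_n,4d_n]$ is $O(d_n/\Gamma_{\rm B})$, uniformly in $x$. We can therefore pick $\Delta_n$ in this interval such that $\int_{x\le-d_n}|h|^2d\mu\to0$. For $x>-d_n$ we have $|h|\le2$, and $h\to1$ pointwise. Thus $h\to1$ in $L^2(\mu)$, and $q\to0$.

Under (W) and (E), we now have $\varepsilon_0\to0$ along $\Delta_n$. By Eq. (18), we can choose $\omega_1\to0$ and $R\to0$ along this sequence so that $\liminf\Gamma_{\rm T}I\ge1$. The elastic emission inside the shrinking window then exhausts Eq. (3), and all other emission tends to zero. Both $p$ and $\eta$ tend to $\eta_{\rm cl}(0)$. Equations (4) and (7) now give our main result.

**Result 2 (exact optimum).** Assume (W) and (E). For every working frequency with $\eta_{\rm cl}(0)>0$, there is a sequence of detunings and square pulses with $\eta\to\eta_{\rm cl}(0)$ and $V\to1$. Consequently,
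$$\sup_{\Delta,\,\delta,\,\Omega(t)}\eta V=\sup_\omega\eta_{\rm cl}(\omega).\tag{19}$$
For a single cavity mode, the right-hand side is $\beta\gamma$.

### 3.5 Frozen noise: spectral diffusion

Static charge noise violates (E). Consider instead a thermal environment whose line has finite variance. Let $\sigma_0=\|\Pi_0L_e|0\rangle\|$ be the root-mean-square size of the frozen part of the energy fluctuation.

As $\Delta\to\infty$, we have $\int(1+x^2)|h-1|^2d\mu\to0$. On $x\ge-\Delta/2$ this follows by dominated convergence. On the rest, $|h|^2=O(\Delta^2)$ and the weight is exponentially small. Since $h-1=-xh/\zeta$, it follows that $q\to0$, $\Delta'/\Delta\to1$ and $\Delta\chi_\perp\to-L_e|0\rangle$. Equation (17) then gives $\limsup\varepsilon_0\le2\sigma_0^2/\Gamma_{\rm T}^2$. Inserting this in Eqs. (18), (4) and (7) proves the following.

**Result 3 (frozen noise).** For a thermal environment of finite variance, with the working frequency at a global maximum of $\eta_{\rm cl}$,
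$$\sup\eta V\ge\frac{\eta_{\max}}{(1+2\sigma_0^2/\Gamma_{\rm T}^2)^4}.\tag{20}$$

The same small parameter appears in the perturbative result of Ref. [14]. For a cavity with $\gamma=1$, the right-hand side tends to one as $\kappa\to0$ at fixed $g$, $\Gamma_{\rm B}$, $T$ and $\sigma_0$. Within the $\Lambda$ model, this answers the question raised in Ref. [2]: with lossless optics, increasing the quality factor suffices. By Result 1, this is impossible for a conventional two-level source.

## 4. Performance of a strongly coupled source at 4 K

We now evaluate the bounds for finite parameters. From the decoherence example of Ref. [2] we take $\alpha=0.032$ ps², $\omega_{\rm c}=0.95$ meV and $\Gamma_{\rm B}=1$ µeV. The cavity has $g=160$ µeV and $\kappa=25$ µeV, close to values reported for a photonic crystal nanocavity [20]. We choose $T=4$ K, $\Delta=15$ meV and $R=0.25$ µeV, so that $1/R=2.6$ ns. Energies below are in meV, and $W=\Gamma_{\rm B}+R+4g^2/(\kappa+R)\approx4.0567$.

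### 4.1 Phonon contribution

Gaussian integration, together with $\coth x\le1/x+x/3$, gives
$$\begin{aligned}S&=\int\frac{\xi^2}{\nu^2}d\nu\le0.057,& E_{\rm p}&=\int\frac{\xi^2}\nu d\nu\le0.0281,\\ \sigma^2&=\int\xi^2d\nu\le0.038,& c_4&=\int\nu^2\xi^2d\nu\le0.068.\end{aligned}$$
By Eq. (6), $\mu$ has mean zero and fourth moment $\mu_4=c_4+3\sigma^4\le0.073$.

We need $K=\int x^4|h|^2d\mu$, and bound $|h|$ in three regions:

- For $x\ge0$, we have $|h|\le1$.
- For $-\Delta/2\le x\le0$, we have $|h|^2\le(1+x/\Delta)^{-2}\le e^{4|x|/\Delta}\le e^{|x|/k_{\rm B}T}$.
- For $x<-\Delta/2$, we have $|h|^2\le1+4\Delta^2/\Gamma_{\rm B}^2<e^{21}<e^{|x|/k_{\rm B}T}$.

Equation (6) also shows that $e^{-x/k_{\rm B}T}d\mu$ is $e^{E_{\rm p}/k_{\rm B}T}$ times the distribution of $-x-2E_{\rm p}$. Minkowski's inequality therefore gives
$$K\le\mu_4+e^{E_{\rm p}/k_{\rm B}T}\left(\mu_4^{1/4}+2E_{\rm p}\right)^4<0.44^2.$$
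From the identity $h=1-x/\zeta+x^2h/\zeta^2$ we obtain
$$h_0\chi_\perp=-\zeta^{-1}L_e|0\rangle+\chi_2,\qquad\|\chi_2\|\le\frac{\sqrt K}{\Delta^2},\qquad|h_0-1|\le\frac{\sqrt K}{\Delta^2}.\tag{21}$$
It follows that $|h_0|>0.998$, $|\Delta'-15|<0.03$ and $q<2.25\times10^{-4}$. For the cavity, $Y_{\rm M}=g^2/(w+\kappa/2+i\nu)$, so $\Delta_*=\Delta'$. Equation (15) gives $\Omega^2/R<56.71$ and $\Omega<0.1191$.

Equation (12) yields, for any $w$,
$$\Theta\le q\left(w+\frac{g^2}{w+\kappa/2}\right)+\Theta_s,\tag{22}$$
where $\Theta_s=\langle\chi_\perp|k(L)|\chi_\perp\rangle$ and $k=|Y_s|^2/(\Gamma_{\rm B}/2+{\rm Re}\,Y_s)\le\Omega^2/w$. At $w=R/2$, the Cauchy–Schwarz inequality applied to $\nu=(\nu+\delta)-\delta$ gives
$$\nu^2k(\nu)\le\frac{2\Omega^4\nu^2}{\Gamma_{\rm B}(\nu+\delta)^2+\Omega^2R}\le2\Omega^4\left(\frac1{\Gamma_{\rm B}}+\frac{\delta^2}{\Omega^2R}\right)\le2002\,\Omega^4,\tag{23}$$
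because $\delta^2/(\Omega^2R)\le1/W$. The one-phonon vector $L_e|0\rangle$ has spectral density $\xi^2$ with respect to $L$. Applying the triangle inequality to Eq. (21), we find
$$\sqrt{\Theta_s}\le\frac1{|h_0|}\left(\frac{\Omega^2}\Delta\sqrt{2002\,S}+\sqrt{\frac{2\Omega^2}R}\frac{\sqrt K}{\Delta^2}\right)<0.031.$$
Hence $\varepsilon<3.5\times10^{-4}$.

### 4.2 Efficiency and indistinguishability

The elastic probability is $p=\gamma\|F\|^2$, where $F(t)=g\sqrt\kappa\int_0^te^{-\kappa(t-t')/2}e_0(t')\,dt'$. Let $a$ and $b$ be the overlaps of $F$ with the normalized modes $\sqrt Re^{-Rt/2}$ and $\sqrt\kappa e^{-\kappa t/2}$. These modes have the mutual overlap $o=2\sqrt{R\kappa}/(R+\kappa)=20/101$. Projecting on their span gives
$$\|F\|^2\ge|a|^2+\frac{|oa-b|^2}{1-o^2}.\tag{24}$$

Equation (16) bounds the first overlap:
$$|a|^2\ge\frac{a_*^2}{(1+\varepsilon)^2}>0.9891,\qquad a_*^2=\frac\kappa{\kappa+R}\left(1-\frac{\Gamma_{\rm B}+R}W\right)>0.989793.$$

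The second overlap is $b=g\hat e_0(\kappa/2)$. At $w=\kappa/2$, Eq. (22) bounds the right-hand side of Eq. (11) by $q(\Gamma_{\rm B}+w+g^2/\kappa+\Omega^2/w)<5\times10^{-4}$. We have $\delta>0$ and $|w+i\delta|<1.01w$, and $(w+i\delta)Y_s(0)$ is real. Thus
$${\rm Im}[(w+i\delta)D]\ge w(\Delta'-10^{-3})>14.969\,w,$$
and Eq. (13) gives $|b|<0.102$.

Since $o|a|>0.1969$, Eq. (24) yields $\|F\|^2>0.9984$. Finally, we use Eq. (4) with $\eta\le\beta\gamma$ and $\beta=4096/4097$.

**Result 4 (finite parameters).** The source specified above satisfies
$$\eta>0.9984\,\gamma,\qquad V>0.997,\qquad\eta V>0.997\,\gamma.\tag{25}$$

By Result 1, every initially excited two-level source with the same $g$, $\Gamma_{\rm B}$ and $\gamma$ has $\eta V<0.9952\,\gamma$. This holds for any cavity linewidth, even without phonons.

### 4.3 Spin noise and decay to the initial state

Two imperfections specific to Raman sources can be added to this estimate.

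First, let $|s\rangle$ have a static Gaussian shift $y$ with mean zero and standard deviation $\sqrt2/T_2^*$. We take $T_2^*=600$ ns, as reached with nuclear spin cooling [21], so the standard deviation is below $0.0063R$. By convexity, Eqs. (4) and (24) hold with $F$ replaced by its average over $y$.

For $|y|\le R/10$, Eq. (23) and the bounds on $\varepsilon$ and $b$ remain valid with $\delta+y$ in place of $\delta$. Equations (11), (13) and (15) give, up to a fixed phase,
$$a=\frac{a_*}{1+iy/R+u},\qquad|u|\le\varepsilon\left(1+\frac{|y|W}{R|A|}\right)<3.7\times10^{-4}.$$
Hence ${\rm Re}(a/a_*)\ge1-|u|-1.12(|y|/R+|u|)^2$. Larger shifts have probability below $10^{-40}$ and satisfy $|a|,|b|\le1$. The averaged overlap therefore obeys $|a|^2>0.9889$, and Eq. (24) gives $p>0.9982\,\gamma$.

Second, any fraction of $\Gamma_{\rm B}$ may return the QD to $|s\rangle$. The first attempt is unchanged, later attempts add a positive operator to $\rho$, and $\eta\le\gamma$. With both imperfections present,
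$$\eta V\ge p^2/\gamma>0.996\,\gamma,\tag{26}$$
which still exceeds the two-level limit.

Table 1 places these results next to earlier predictions.

**Table 1.** Predicted values of $\eta V$. The first three rows include the computed transmission of a specific geometry. The other rows leave $\gamma$ as a factor, so the two groups are not directly comparable.

| Structure | Operation | $\eta V$ | Basis |
|---|---|---|---|
| Micropillar | two-level | 0.95 | numerical [4] |
| Hourglass | two-level | 0.973 | numerical [5] |
| Hourglass | Raman, supremum | 0.98 | Result 2 with $\eta_{\rm cl}$ from [5] |
| Any with $g=160$ µeV, $\Gamma_{\rm B}=1$ µeV | two-level | $<0.9952\,\gamma$ | Result 1 |
| Cavity of Section 4 | Raman, 2.6 ns, 4 K | $>0.997\,\gamma$ | Result 4 |
| Cavity of Section 4 | Raman, supremum | $0.99976\,\gamma$ | Result 2 |

## 5. Open challenges and outlook

The results are exact for the model of Section 2. Several points remain open on the way to a device.

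**Level structure.** As in Refs. [14,15], the laser is assumed not to couple to $|f\rangle$. The detuning used here is far above typical Zeeman splittings, so this requires polarization selection rules. The usual double-$\Lambda$ system of a charged QD in Voigt geometry does not provide them. Further QD levels and initialization errors are also outside the model.

**Emission rate.** Result 2 is approached with long photons and assumes coherent ground states. Section 4.3 treats ground-state noise at one operating point. The exact optimum under such noise, or at a prescribed repetition rate, is not determined here.

**Photonic design.** We have not computed $\gamma$ for the cavity of Section 4, and in practice it falls as the quality factor grows. Result 2 reduces this compromise to a classical optimization of $\eta_{\rm cl}$. The requirement of staying in weak coupling, which constrained Refs. [4,5], can be dropped.

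## 6. Conclusion

In summary, the best achievable product of efficiency and indistinguishability for a QD $\Lambda$ system in an ergodic thermal environment is the classical extraction efficiency of its photonic structure. Thermal equilibrium suppresses the red wing of the absorption line, and ergodicity averages out the remaining fluctuations during a slow emission. Equation (11) controls both effects to all orders in the coupling. For a 2.6 ns photon at 4 K, it guarantees $\eta V>0.997\,\gamma$, above the limit for conventional two-level sources with the same coupling strength and background loss.

**Data availability.** This work involves no experiments or simulations. All new numerical values follow from the formulas in the text.
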